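# Exact entrainment diagram of a sawtooth-forced excitable system near a homoclinic bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An excitable glow discharge driven by a sawtooth has been observed to lock in the ratios 1:1 to 1:5 and to respond intermittently in between. We solve the corresponding entrainment problem for the normal form of homoclinic excitability with a capacitively coupled sawtooth, at all suprathreshold amplitudes and frequencies. The only stable rhythms are the 1:n states, and their Arnold tongues are obtained in closed form for every n. At every point outside the closed tongues, almost every trajectory is chaotic and has the same statistics. There is no quasiperiodic attractor, no Farey tongue and no periodic window. We exhibit an infinite alternation of locking and chaos with an explicit locked fraction, and a family of chaotic states with an explicit interval distribution. The locked states and the positive entropy persist in smooth systems of any dimension near a saddle-node loop.

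## I. INTRODUCTION

Frequency division in a driven glow discharge has been known since van der Pol and van der Mark [1], and the entrainment of self-oscillating plasmas is usually described by Arnold tongues [2]. Nurujjaman and Sekar Iyengar [3] applied a sawtooth to a discharge on the excitable side of a homoclinic bifurcation. Above threshold they found one spike every n periods for n = 1,…,5, with intermittent responses between these states, and they suggested that a tongue diagram may not exist. Their experiment leaves open which ratios can lock, where they lock, and what the intermittent states are.

The theory of forced excitable systems is most complete when the response preserves the order of spike times. One then finds a unique rotation number, a Farey sequence of tongues and no chaos [4–6]. When the whole period map is a Möbius transformation, as for the theta neuron, only integer rotation numbers lock [7,8]. More general responses have been studied in relaxation oscillators, where period adding, periodic windows and chaos occur [9–12], and in a forced system near a saddle-node bifurcation [13]. Near a forced homoclinic loop, horseshoes, sinks and strange attractors have been proved to exist for subsets of the parameters [14,15]. These theorems do not decide what happens at an arbitrary amplitude and frequency, and we know of no result that does so for a homoclinic excitable system.

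Here we give such a classification for the normal form. Chaos without windows [16], and its alternation with period adding [17], are known in other piecewise smooth maps. Our firing map is also related to continued fraction maps with finitely many digits [18]. The new step is an identity showing that the stability of a single 1:n orbit controls a whole branch of the map: the branch is either a trap or uniformly expanding.

Section II defines the model and Sec. III describes its unforced behavior. Section IV contains the results and their proofs. Section V discusses what they do and do not say about the experiment.

## II. MODEL SETUP

Close to a saddle-node loop, the rest state lies near the saddle that carries the homoclinic orbit, so a weak signal can trigger a spike. The normal form there is the quadratic integrate-and-fire equation with a finite reset [19–21]. We force it as follows:

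$$
\dot u=(u+S(t))^2-a_0^2,\qquad v=u+S. \tag{1}
$$

When $v$ reaches $+\infty$, a spike is recorded and $v$ restarts from $r_0$. The sawtooth $S$ has period $T_0$. It jumps up by $A_0$ at each *flyback* and falls linearly in between. It adds to the voltage $v$ across the nonlinear element, as a signal applied through a series capacitance does. This coupling is an assumption of the model.

Between flybacks $\dot v=v^2-a^2$, where $a^2=a_0^2+A_0/T_0$. Measuring $v$ in units of $a$ and time in units of $1/a$ gives

$$
\dot v=v^2-1+A\sum_k\delta(t-kT),\qquad +\infty\mapsto r, \tag{2}
$$

with $A=A_0/a$, $T=aT_0$ and $r=r_0/a$.

We treat all $A>0$, $T>0$ and $|r|<1$. An excitable system under a sawtooth corresponds to $r^2<1-A/T$. An excitable system under a train of short pulses gives the full range.

The *order* of an interspike interval is the number of flybacks it contains. A *1:n state* has period $nT$ and one spike in that period. "Stable" means attracting. We disregard trajectories in which a spike falls exactly on a flyback, since they arise from only countably many initial states.

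## III. AUTONOMOUS DYNAMICS

For $S=0$, Eq. (1) has a rest state at $-a_0$ and a saddle at $a_0$. If $r_0>a_0$ it also has a relaxation oscillation, of period

$$
\frac1{2a_0}\ln\frac{r_0+a_0}{r_0-a_0}.
$$

The period diverges logarithmically at the homoclinic point $r_0=a_0$. This is the law by which the bifurcation was identified in Ref. [3]. For $|r_0|<a_0$ the system is excitable: a displacement past the saddle produces one spike, followed by a return to rest.

In the units of Eq. (2), the free motion is

$$
\Phi_t(v)=\frac{v-\tanh t}{1-v\tanh t}.
$$

A state $v>1$ fires after the time $\operatorname{arccoth}v$. After a reset, $v$ stays in $(-1,1)$ until the next flyback, so there is at most one spike per period.

## IV. RESULTS

We record the state halfway through each flyback, $w=v(kT^-)+A/2$. Put

$$
w_1=\coth T-\frac A2,\qquad
\kappa^2=\Big(\frac A2-\tanh\frac T2\Big)\Big(\coth\frac T2-\frac A2\Big).
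$$

Then $\kappa^2=A\coth T-1-A^2/4$ and $w_1^2+\kappa^2=1/\sinh^2T$. A spike occurs in the following period if $w>w_1$. If $w<w_1$, the next value is

$$
M(w)=\Phi_T\Big(w+\frac A2\Big)+\frac A2=\frac{w_1w+\kappa^2}{w_1-w}. \tag{3}
$$

### A. Effect of a subthreshold signal

Suppose that $A\le A_c=2\tanh(T/2)$. Then $\kappa^2\le0$ and $w_1>0$. The rest state has $w=A/2-1$. This lies below the fixed point $-|\kappa|$ of $M$, because

$$(1-A/2)^2+\kappa^2=A(\coth T-1)>0.$$

Below that fixed point, $M$ is increasing and $M(w)>w$. The trajectory from rest therefore converges to a small oscillation and never fires. We show below that every trajectory fires forever when $A>A_c$, so $A_c$ is the exact threshold.

In the original units the threshold curve is

$$
\Big(\frac{2a_0}{A_0}\Big)^2=\coth^2z-\frac{\coth z}{z},\qquad
a_0T_0=2\sqrt{z^2-z\tanh z},
$$

with $z=T/2$. Both right-hand sides have positive derivative. For the first, the derivative has the sign of $\sinh^2z+z\tanh z-2z^2$, which is positive since $\sinh^2z>z^2+z^4/3$ and $\tanh z>z-z^3/3$.

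The threshold amplitude thus rises strictly with frequency, from $2a_0$ to $2\sqrt3\,a_0$. Sweeps of amplitude and sweeps of frequency both cross it transversally.

### B. Effect of a suprathreshold signal

First let $A\ge2\coth(T/2)$. After a reset $v+A>A-1>\coth T$, so every flyback produces a spike. A first spike does occur: here $w_1<-|\kappa|$, so $M(w)>w$ and $M$ has no fixed point in $w\le w_1$.

The delay $s$ from flyback to spike obeys $s\mapsto\operatorname{arccoth}(A+v)$, with $v=\Phi_{T-s}(r)$. The modulus of the slope is $(1-v^2)/[(A+v)^2-1]$. It is less than one because $(A+v)^2+v^2\ge A^2/2>2$. Hence all trajectories converge to one 1:1 state.

From now on $A_c<A<2\coth(T/2)$, so that $\kappa>0$. Define $\alpha\in(0,\pi)$ by

$$
\cos\alpha=\cosh T-\frac A2\sinh T,\qquad \sin\alpha=\kappa\sinh T,
$$

and put

$$
w_n=\kappa\cot n\alpha,\qquad B=1-\frac A2\coth T,\qquad \Delta_n=rw_n-B. \tag{4}
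$$

Call an integer $n\ge1$ *admissible* if

$$
n\alpha<\pi\quad\text{and}\quad |w_n-r|<A/2. \tag{5}
$$

**Theorem 1.**

(a) *There is exactly one 1:n state for each admissible n, and none for other n. It is stable if $\Delta_n>0$ and unstable if $\Delta_n<0$. No other periodic response is stable.*

(b) *Suppose that $\Delta_n\ge0$ for some admissible n. There are at most two such n, and two are necessarily consecutive. For almost every initial state the order is eventually constant and equal to one of them. If $\Delta_n>0$, the trajectory converges to the 1:n state. If $\Delta_n=0$, its spike phase repeats after two spikes.*

(c) *In all remaining cases the firing map is uniformly expanding in a smooth coordinate. It has a unique absolutely continuous invariant probability measure, which gives the statistics of almost every trajectory. At least two orders occur with positive frequency. The entropy per spike of the sequence of orders is positive and equals the Lyapunov exponent.*

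The 1:n tongue is therefore given by Eq. (5) together with $\Delta_n>0$. For example, the suprathreshold 1:1 tongue is

$$
A>\max\Big\{\coth T-r,\ \frac{2(1-r\coth T)}{\coth T-r}\Big\}.
$$

At $r=0$, the whole band $2\tanh(T/2)<A<2\tanh T$ is chaotic.

**Proof.** *Step 1: the firing map.* Write $w=\kappa\cot x$ with $0<x<\pi$. By Eq. (3), a period without a spike replaces $x$ by $x-\alpha$, and a spike occurs when $x<\alpha$. Every trajectory therefore fires forever.

Let $x\in(0,\alpha)$ be the value at the last flyback before a spike, and let $X(x)\in(0,\pi)$ be the value at the next flyback. The following interval has order $n=\lceil X/\alpha\rceil$, and the firing map is

$$
G(x)=g_n(x),\qquad g_n(x)=X(x)-(n-1)\alpha.
$$

Suppose the spike has delay $s$. Continuing the flow through infinity, without a reset, would end the period at

$$\hat v=-\coth(T-s)=\kappa\cot(x-\alpha)-A/2.$$

The true value is $\Phi_{T-s}(r)=r+(1-r^2)/(\hat v+r)$. Hence

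$$
\kappa\cot X=r+\frac A2+\frac{1-r^2}{\kappa\cot(x-\alpha)+r-A/2}. \tag{6}
$$

Thus $\cot X$ is an orientation-reversing Möbius function of $\cot x$. In particular, $X$ is analytic on $[0,\alpha]$ and $D=-X'>0$. We also have

$$
D(x)D(y)=\frac{\sin^2[X(x)-X(y)]}{\sin^2(x-y)}. \tag{7}
$$

To see this, let $e_x=(\cos x,\sin x)$. Then $X(x)$ is the direction of $Le_x$ for a matrix $L$ of determinant $-1$. Taking determinants gives $|\sin[X(x)-X(y)]|=|\sin(x-y)|/(|Le_x||Le_y|)$, and letting $y\to x$ gives $D(x)=|Le_x|^{-2}$.

Introduce

$$
\Theta(x)=X(x)-x+\alpha,\qquad \Sigma(x)=X(x)+x.
$$

At $x=\alpha$ the delay is $T$, so $\kappa\cot X=r+A/2$. At $x=0$ the delay is zero, so $\kappa\cot X=M(r-A/2)$, where $r-A/2<w_1$. It follows that $\Theta$ decreases strictly between two values in $(0,\pi)$, determined by

$$
\kappa\cot\Theta(0)=r-\frac A2,\qquad \kappa\cot\Theta(\alpha)=r+\frac A2. \tag{8}
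$$

Moreover $0<\Sigma\le X(0)+\alpha<\pi$.

The branch of order $n$ is the interval

$$I_n=\{x\in[0,\alpha]:g_n(x)\in[0,\alpha]\}.$$

It has positive length exactly when $\Theta(\alpha)<n\alpha<\Theta(0)$. By Eq. (8), this is condition (5). The same condition is necessary and sufficient for an interior fixed point $x_n$ of $g_n$, because the fixed point equation is $\Theta(x_n)=n\alpha$. This fixed point is unique.

*Step 2: the basic identity.* Put $y=\alpha-x$. Clearing denominators in Eq. (6) gives

$$
\kappa r\sin(X+y)+\frac{\kappa A}2\sin(X-y)
=\kappa^2\cos X\cos y+\Big(1-\frac{A^2}4\Big)\sin X\sin y.
$$

Let $C=A/(2\sinh T)$. The definitions imply

$$
1-A^2/4=\kappa^2+2B,\qquad \kappa^2+B=C\cos\alpha,\qquad \kappa A/2=C\sin\alpha.
$$

The right-hand side above is therefore $C\cos\alpha\cos(X-y)-B\cos(X+y)$, and we obtain

$$
H(\Theta)=C\cos\Sigma,\qquad H(\Theta):=\kappa r\sin\Theta+B\cos\Theta. \tag{9}
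$$

Differentiation with respect to $x$ gives

$$H'(\Theta)(1+D)=C(1-D)\sin\Sigma.$$

Since $H'(n\alpha)=\Delta_n\sin n\alpha$, the number $1-D(x_n)$ has the sign of $\Delta_n$. This proves the stability criterion.

*Step 3: the fixed point controls its branch.* Let $n$ be admissible, and take $x\in I_n$ with $x\ne x_n$. Set

$$
x'=g_n(x),\qquad x''=g_n(x'),\qquad p=x'-x,\qquad q=x'-x''.
$$

The point $x''$ may lie outside $[0,\alpha]$. The numbers $p$ and $q$ have the same sign, since $g_n$ decreases. Furthermore,

$$
\Theta(x)=n\alpha+p,\qquad \Theta(x')=n\alpha-q,\qquad \Sigma(x')-\Sigma(x)=p-q. \tag{10}
$$

If $q=p$, then Eqs. (9) and (10) give

$$0=H(n\alpha+p)-H(n\alpha-p)=2H'(n\alpha)\sin p,$$

and so $\Delta_n=0$. The ratio $q/p$ extends continuously to all of $I_n$, with the value $D(x_n)$ at $x_n$. When $\Delta_n\ne0$ it never equals one. Therefore, throughout $I_n$,

$$
q/p<1\ \text{ if }\Delta_n>0,\qquad q/p>1\ \text{ if }\Delta_n<0.
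$$

When $\Delta_n=0$, the Möbius map $g_n$ has multiplier $-1$ and is an involution, so $x''=x$.

If $\Delta_n\ge0$, then $x''$ lies between $x$ and $x'$, and hence $x'\in I_n$. The branch is invariant, and we call it a *trap*. If $\Delta_n>0$, the increasing map $g_n^2$ has no fixed point in $I_n$ other than $x_n$. All its orbits there converge to $x_n$.

If $\Delta_n<0$, then $|q|>|p|$. By Eqs. (8) and (10), we also have $|p|+|q|<\pi$. Hence $\sin|q|>\sin|p|$, and Eq. (7) gives

$$
D(x)D(x')>1.
$$

This inequality holds at $x_n$ too. Now measure length by $d\ell=D\,dx/(1+D)$. In this coordinate the modulus of the slope of $g_n$ is

$$
\frac{D(x')+D(x)D(x')}{1+D(x')}>1. \tag{11}
$$

There are finitely many branches and each is compact, so the expansion is uniform outside the traps. A periodic orbit that avoids the traps is unstable. This completes part (a).

*Step 4: the position of the traps.* The admissible orders are consecutive integers. A branch whose order is neither the smallest nor the largest maps onto $[0,\alpha]$, so it is not a trap. Every trap therefore contains $0$ or $\alpha$.

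The number $\Delta_n$ is monotone in $n$. If both extreme branches are traps, then all branches are traps, and there can be only two.

*Step 5: almost every trajectory.* We use the following theorem [22,23]. Let an interval map have finitely many monotone branches, each $C^2$ up to its endpoints, with slopes of modulus bounded below by a constant greater than one. Then it has finitely many ergodic absolutely continuous invariant probability measures. Each is equivalent to Lebesgue measure on its support, which is a finite union of intervals. Almost every orbit is distributed according to one of them.

Work in the coordinate $\ell$, and replace $G$ on each trap by the tent map of that trap onto itself. By Eq. (11), the theorem applies to the resulting map.

Suppose that one of its ergodic measures gives no mass to any trap. A longest component of the support must contain a boundary between branches in its interior. Otherwise its image would be a longer interval in the support. At such a boundary $G$ jumps from $0$ to $\alpha$. The support therefore contains one-sided neighborhoods of both $0$ and $\alpha$.

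If a trap exists, this contradicts Step 4. Every ergodic measure then charges a trap, so almost every orbit enters one. Until it does, the modified and original orbits agree. Together with Steps 3 and 4, this proves (b).

If there is no trap, the map was not modified, and all the ergodic measures are equivalent to Lebesgue measure near $0$. Distinct ergodic measures are mutually singular, so there is only one, $\mu$. Its support meets both extreme branches, which are distinct.

By Eq. (11), the Lyapunov exponent $\lambda=\int\ln D\,d\mu$ is positive, and the sequence of orders determines the initial point. The entropy of that sequence is thus the entropy of $\mu$. Rokhlin's formula, which states that the entropy of an absolutely continuous invariant measure of such a map is $\int\ln|G'|\,d\mu$ [24], identifies it with $\lambda$. This proves (c). ∎

The succession of locked and intermittent states can continue indefinitely.

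**Corollary 1.** *Take a point of the threshold $A=A_c$ with $r<0$. Put $\rho=-r$ and $\tau=\tanh(T/2)$, and suppose that*

$$
F=\frac{\rho^2+(\rho+\tau)^2-1}{2\tau(\rho+\tau)}
$$

*lies in $(0,1)$. Approach this point from the suprathreshold side along a smooth path transversal to the threshold. Then the tongues of all sufficiently large n occur in increasing order, separated by intervals that are entirely chaotic. The locked fraction between the starts of consecutive tongues tends to $F$.*

**Proof.** Put $N=\pi/\alpha$ and $\xi=N-n$, so that $w_n=-\kappa\cot\xi\alpha$. At the threshold $B=(1-\tau^2)/2>0$. For $n<N$, the conditions $w_n>r-A/2$ and $\Delta_n\ge0$ read

$$
\xi>\xi_1=\frac1\alpha\arctan\frac{\kappa}{\rho+A/2},\qquad
\xi\le\xi_2=\frac1\alpha\arctan\frac{\kappa\rho}{B}.
$$

The remaining condition, $w_n<r+A/2$, follows from $\Delta_n\ge0$ whenever $B>\rho(\rho-A/2)$. This inequality holds at the threshold, and hence near it. It is clear if $\rho\le\tau$. If $\rho>\tau$, the hypothesis $F<1$ means $2\rho^2<1+\tau^2$, and so $\rho(\rho-\tau)<\rho^2-\tau^2<B$.

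As $\alpha\to0$ we have $\kappa/\alpha\to(1-\tau^2)/(2\tau)$. Consequently

$$
\xi_1\to\frac{1-\tau^2}{2\tau(\rho+\tau)},\qquad \xi_2\to\frac\rho\tau,\qquad \xi_2-\xi_1\to F.
$$

By transversality, $\alpha^2$ is a smooth parameter along the path. Thus $d\xi_i/dN\to0$, and the tongue $n+\xi_1<N<n+\xi_2$ is an interval of length $F+o(1)$ in $N$. The gaps are chaotic by Theorem 1. The change from $N$ to the path parameter is asymptotically affine on each unit interval, so it preserves the limiting fraction. ∎

For example, $\tau=9/10$ and $r=-1/2$ satisfy the sawtooth condition $r^2<1-A/T$ and give $F=121/252$. By Sec. IV A, this cascade is traversed by raising the frequency at fixed amplitude. In the gap after the 1:n tongue, the condition $\xi>\xi_1$ allows only orders at most $n$.

At some parameters the chaotic statistics can also be written down.

**Corollary 2.** *Let $N\ge5$ be an integer, and take $r=0$, $\cosh T=2\cos(\pi/N)$ and $A=\coth T$. Then $\alpha=\pi/N$, and on almost every trajectory the order n has frequency*

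$$
\nu_n=\frac{1}{2\ln(2\cos\alpha)}\,
\ln\frac{\sin^2n\alpha}{\sin[(n-1)\alpha]\,\sin[(n+1)\alpha]},\qquad 2\le n\le N-2.
$$

**Proof.** We use the planar extension familiar from continued fractions [25,26]. Here $B>0$, so case (c) applies. Since $w_1=A/2$, Eq. (8) gives $X(0)=\pi-2\alpha$ and $X(\alpha)=\alpha$. The branches $2\le n\le N-2$ therefore all map onto $[0,\alpha]$.

Extend $X$ continuously beyond $[0,\alpha]$ by Eq. (6). For $r=0$ that equation is symmetric in $X$ and $x-\alpha$, so $X$ maps $J=[2\alpha,\pi-\alpha]$ onto $[-\alpha,0]$. The intervals $g_n(J)=[-n\alpha,-(n-1)\alpha]$ tile $J-\pi$.

It follows that $(x,y)\mapsto(g_n(x),g_n(y)+\pi)$, for $x\in I_n$, is a bijection of $[0,\alpha]\times J$ up to null sets. By Eq. (7) it preserves the finite measure $dx\,dy/\sin^2(x-y)$. The normalized $x$-marginal of this measure must be $\mu$. The mass of $I_n\times J$ equals that of its image:

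$$
\int_0^\alpha\!\!\int_{(n-1)\alpha}^{n\alpha}\frac{dy\,dx}{\sin^2(x+y)}
=\ln\frac{\sin^2n\alpha}{\sin[(n-1)\alpha]\,\sin[(n+1)\alpha]}.
$$

The sum over $n$ telescopes to $2\ln(2\cos\alpha)$. ∎

### C. Effect of a finite spike duration

We now replace the instantaneous reset by a smooth flow in $\mathbb R^d$ near a saddle-node loop whose other eigenvalues are stable. We use the standard coordinates $(\zeta,\eta)\in\mathbb R\times\mathbb R^{d-1}$ that straighten the center manifold and the strong stable foliation [27]. In a small box $|\zeta|,|\eta|\le\delta$, the motion between flybacks is

$$
\dot\zeta=(\zeta^2-\varepsilon^2)h(\zeta,\varepsilon),\qquad
\dot\eta=\Lambda(\zeta,\eta,\varepsilon)\eta.
$$

Here $h>0$, $h(0,0)=1$, and $\eta\cdot\Lambda\eta\le-c|\eta|^2$ for some $c>0$.

An orbit that leaves through $\zeta=\delta$ with small $\eta$ makes a spike. After a bounded time it returns to $|\eta|=\delta$, at $\zeta=\varepsilon r+o(\varepsilon)+O(|\eta_{\rm exit}|)$. At the times $kT/\varepsilon$ the state is displaced by $\varepsilon b(\zeta,\eta)$, where the $\zeta$-component of $b(0,0)$ is $A$. All these functions, including the return map and flight time, are $C^1$ in the state and depend continuously on $\varepsilon$ in that norm.

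Let $P_\varepsilon$ be the map from just before one flyback to just before the next, in the variables $(v,Y)=(\zeta,\eta)/\varepsilon$. Let $P$ be the same map for Eq. (2). Fix any compact set $K$ of points $(v,Y)$ that avoids $v+A=\coth T$. This keeps spikes away from flybacks.

**Theorem 2.** *As $\varepsilon\to0$, $P_\varepsilon(v,Y)\to(P(v),0)$ in $C^1$ on $K$. In the range of Theorem 1, suppose that $\Delta_n\ne0$ for every admissible n. Then, for sufficiently small $\varepsilon$, each stable 1:n state persists, and no other periodic orbit contained in $K$ is stable. In case (c), the smooth system has positive topological entropy.*

**Proof.** The flyback sends $v$ to $v^+=v+A+o(1)$ in $C^1$, and leaves $Y$ and its derivatives bounded. In the slow time $\varepsilon t$, the velocity of $v$ is $(v^2-1)h(\varepsilon v,\varepsilon)$. This tends to $v^2-1$ in $C^1$ on bounded sets.

Inside the box, $\eta$ decays exponentially. Its variation $\tilde\eta$ satisfies

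$$\dot{\tilde\eta}=(\Lambda+O(|\eta|))\tilde\eta+O(|\eta|)\tilde\zeta,$$

where the variation $\tilde\zeta$ is bounded by a power of $1/\varepsilon$. After any fixed positive slow time, $\eta$ and its derivatives are therefore exponentially small in $1/\varepsilon$. This proves convergence when $v+A<\coth T$.

When $v+A>\coth T$, the orbit leaves the box at the slow time

$$
\int_{v^+}^{\delta/\varepsilon}\frac{dv}{(v^2-1)h(\varepsilon v,\varepsilon)}.
$$

By dominated convergence this tends to $\operatorname{arccoth}v^+$, and direct differentiation gives convergence of its derivative. At the exit, $\eta$ is exponentially small. The spike thus takes slow time $O(\varepsilon)$ and ends at $v=r+o(1)$, with exponentially small derivatives. The slow time remaining before the next flyback is bounded below, so the previous estimates complete the proof of convergence.

Stable 1:n states are hyperbolic sinks of the limiting map, and so they persist.

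Next, take periodic orbits $O_\varepsilon\subset K$ with $\varepsilon\to0$. Along a subsequence they converge in the Hausdorff metric to a compact forward-invariant set $\Omega$ of the limiting map. If an orbit in $\Omega$ enters a trap, then $\Omega$ contains the corresponding sink. In that case $O_\varepsilon$ enters the basin of the continued sink and coincides with it.

Otherwise Eq. (11) applies at every spike in $\Omega$, and spikes occur at least once in every $\lceil\pi/\alpha\rceil$ periods. Hence $|(P^m)'|\ge2$ on $\Omega$ for some $m$. Along $O_\varepsilon$, the Jacobian of $P_\varepsilon^m$ is then close to a matrix whose only nonzero entry is $(P^m)'$. It preserves and expands the cone $|\tilde Y|\le|\tilde v|$, so $O_\varepsilon$ is unstable.

Finally, a piecewise continuous, piecewise monotone interval map of positive entropy has iterates with horseshoes of arbitrarily many branches [28]. In case (c), take such a horseshoe for $G$, discard its outer branches, and shrink two of the others slightly. This gives disjoint closed intervals $J_1$ and $J_2$. An iterate of $P$ maps each over a neighborhood of both, with spikes bounded away from flybacks. The same iterates of $P_\varepsilon$ stretch each box $J_i\times\{|Y|\le1\}$ across both boxes. Every binary itinerary is realized, so the entropy is positive. ∎

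## V. CONCLUSION

We have determined the suprathreshold response of the normal form (2) at every parameter value. Arnold tongues exist, they depend on the amplitude, and Eqs. (4) and (5) give all of them. Only 1:n rhythms are stable. Outside the closed tongues the response is deterministic chaos with unique statistics. A sequence of 1:n states with irregular responses in between, the pattern reported in Ref. [3], therefore requires no noise and can extend to arbitrarily large n.

We have not fitted the model to the discharge. The theory assumes proximity to a saddle-node loop, capacitive coupling and an instantaneous upward flyback. It does not account for the subthreshold resonance or the lack of response at low frequency seen in Ref. [3]. For smooth systems, Theorem 2 leaves open additional stable orbits in which a spike nearly coincides with a flyback.

The mechanism can be tested from interval records. In the cascade of Corollary 1, the chaotic response between the 1:n and 1:(n+1) tongues contains no interval of order n+1, whereas an order-preserving response there mixes the orders n and n+1.

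## References

[1] B. van der Pol and J. van der Mark, Nature **120**, 363 (1927).

[2] T. Klinger, F. Greiner, A. Rohde, A. Piel, and M. E. Koepke, Phys. Rev. E **52**, 4316 (1995).

[3] Md. Nurujjaman and A. N. Sekar Iyengar, arXiv:1003.2784 (2010).

[4] J. P. Keener, F. C. Hoppensteadt, and J. Rinzel, SIAM J. Appl. Math. **41**, 503 (1981).

[5] R. Brette, J. Math. Biol. **48**, 38 (2004).

[6] A. Granados, M. Krupa, and F. Clément, arXiv:1310.1054.

[7] V. M. Buchstaber, O. V. Karpov, and S. I. Tertychniy, Theor. Math. Phys. **162**, 211 (2010).

[8] A. Alexandrov, arXiv:2610.26354.

[9] M. Feingold, D. L. Gonzalez, O. Piro, and H. Viturro, Phys. Rev. A **37**, 4060 (1988).

[10] M. Levi, SIAM J. Appl. Math. **50**, 943 (1990).

[11] J. C. Alexander, E. J. Doedel, and H. G. Othmer, SIAM J. Appl. Math. **50**, 1373 (1990).

[12] S. Coombes and A. H. Osbaldestin, Phys. Rev. E **62**, 4057 (2000).

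[13] J. M. Mendez, R. Laje, M. Giudici, J. Aliaga, and G. B. Mindlin, Phys. Rev. E **63**, 066218 (2001).

[14] Q. Wang and A. Oksasoglu, J. Differential Equations **250**, 710 (2011).

[15] Q. Wang and W. Ott, Commun. Pure Appl. Math. **64**, 1439 (2011).

[16] S. Banerjee, J. A. Yorke, and C. Grebogi, Phys. Rev. Lett. **80**, 3049 (1998).

[17] W. Chin, E. Ott, H. E. Nusse, and C. Grebogi, Phys. Rev. E **50**, 4427 (1994).

[18] C. Kraaikamp and N. Langeveld, arXiv:1606.05099.

[19] S. Schecter, SIAM J. Math. Anal. **18**, 1142 (1987).

[20] E. M. Izhikevich, *Dynamical Systems in Neuroscience* (MIT Press, 2007).

[21] J. Hesse, J.-H. Schleimer, and S. Schreiber, arXiv:1606.07398.

[22] A. Lasota and J. A. Yorke, Trans. Am. Math. Soc. **186**, 481 (1973).

[23] T.-Y. Li and J. A. Yorke, Trans. Am. Math. Soc. **235**, 183 (1978).

[24] F. Ledrappier, Ergodic Theory Dynam. Systems **1**, 77 (1981).

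[25] P. Arnoux and T. A. Schmidt, arXiv:1709.05580.

[26] G. Panti, arXiv:2105.13237.

[27] L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, and L. O. Chua, *Methods of Qualitative Theory in Nonlinear Dynamics*, Part I (World Scientific, 1998), Chap. 5.

[28] M. Misiurewicz and K. Ziemian, in *From Phase Transitions to Chaos* (World Scientific, 1992), p. 489.
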